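\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{assumption}[definition]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}
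\DeclareMathOperator{\Span}{Span}

\title{The optimal nodal domain bound for sub-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Courant's nodal domain theorem is known for sub-Laplacians in dimension two and in the real-analytic category. We show that it is false for smooth sub-Laplacians in every dimension $N\geq3$, and we find the optimal substitute. For $n\geq2$, an $n$-th eigenfunction of any sub-Laplacian has at most $2n-2$ nodal domains. On every compact equiregular sub-Riemannian manifold which is not Riemannian, and for every $n\geq 2$, this number is attained for some smooth volume, and also for the Popp volume of some conformal metric. The main step is the construction of real, compactly supported solutions of subelliptic Schr\"odinger equations with smooth potentials.
\end{abstract}

\section{Introduction and main results}

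\subsection{Eigenfunctions and nodal domains}
The nodal domains of a real continuous function $u$ are the connected components of $\{u\neq0\}$. Courant's theorem \cite{CouHil} says that an $n$-th eigenfunction of the Dirichlet Laplacian has at most $n$ of them. Its proof has two parts. From $n+1$ nodal domains, the min-max principle produces an eigenfunction which vanishes on an open set. Unique continuation then rules out such an eigenfunction.

For sub-Laplacians with smooth coefficients the second part is not available, and only weaker or conditional forms of the theorem have been obtained. The purpose of this paper is to determine the true bound.

\subsection{Sub-Laplacians}
We work in the setting of Eswarathasan and Letrouit \cite{EL}. The manifold $M$ is $\R^N$ or a compact connected $N$-manifold without boundary. It carries a smooth positive volume $\mu$ and smooth vector fields $X_1,\ldots,X_m$ which, together with their iterated brackets, span every tangent space. We set
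$$
\Delta=\Delta_\mu=-\sum_{i=1}^mX_i^*X_i,\qquad \nabla v=(X_1v,\ldots,X_mv),\qquad \D=\Span(X_1,\ldots,X_m),
$$
with adjoints taken in $L^2(M,\mu)$. The structure is \emph{equiregular} if, for each $j$, the span $\D^j_x$ of the brackets of length at most $j$ has dimension independent of $x$.

Let $\Omega\subset M$ be open, connected and relatively compact. Nothing is assumed about $\partial\Omega$. The Friedrichs extension $-\Delta_\Omega$ of $-\Delta|_{C_c^\infty(\Omega)}$ has discrete spectrum $0\leq\lambda_1\leq\lambda_2\leq\ldots$, listed with multiplicity. We write $E_\lambda$ for the real eigenspace of $\lambda$ and $\mult(\lambda)$ for its dimension. The numbers of positive and negative nodal domains of $u$ are $\nu_+(u)$ and $\nu_-(u)$, and their sum is $\nu(u)$.

Theorem 1 of \cite{EL} states that every non-zero $u\in E_{\lambda_n}$ satisfies
\begin{equation}\label{e:EL}
\nu(u)\leq n+\mult(\lambda_n)-1,
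\end{equation}
by an argument credited there to Mangoubi. It also gives $\nu(u)\leq n$ if $N=2$, or if $M$, $\mu$ and the $X_i$ are real-analytic, using the unique continuation theorems of Watanabe \cite{Wat} and Bony \cite{Bony}. The boundary is smooth and non-characteristic in \cite{EL}. Frank and Helffer \cite{FH} removed this restriction and proved Pleijel-type bounds. More recently, Chatzakou and Helffer \cite{CH} obtained Courant's bound after adding a generic potential, and Silvestre-Rosell\'o and Stojisavljevi\'c \cite{SS} proved coarse versions of it. To our knowledge it has remained open whether $\nu(u)\leq n$ for all smooth sub-Laplacians.

\subsection{Main results: the bound $2n-2$ and its optimality}
The upper bound needs no further hypothesis.

\begin{theorem}\label{t:upper}
Let $n\geq2$ and let $u$ be an eigenfunction of $-\Delta_\Omega$ with eigenvalue $\lambda_n$. Then $\nu_+(u)\leq n-1$ and $\nu_-(u)\leq n-1$. Together with \eqref{e:EL}, this gives
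\begin{equation}\label{e:main}
\nu(u)\leq n-1+\min\{\mult(\lambda_n),\,n-1\}\leq 2n-2.
\end{equation}
\end{theorem}

To state the converse, we single out the horizontal directions which take part in non-trivial brackets. If $\omega$ is a smooth $1$-form with $\omega(X_j)\equiv0$ for all $j$, we put
\begin{equation}\label{e:levi}
\Lambda^\omega_{ij}=\omega([X_i,X_j])=-d\omega(X_i,X_j),\qquad Z_i^\omega=\sum_{j=1}^m\Lambda^\omega_{ij}X_j.
\end{equation}
Let $\E$ be the linear span of all the vector fields $Z_i^\omega$. It is a $C^\infty(M)$-module.

\begin{assumption}\label{a:main}
At least one of the following conditions is satisfied:
\begin{enumerate}
\item $\Omega=M$ is compact, the structure is equiregular, and $\D\neq TM$;
\item $\E$ is bracket-generating at some point of $\Omega$.
\end{enumerate}
\end{assumption}

The assumption does not involve $\mu$. In both cases some $\Lambda^\omega$ is non-zero, which forces $N\geq3$.

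\begin{example}\label{ex}
Suppose that $\D$ has constant rank near $x\in\Omega$, and that no non-zero $A\in\D_x$ satisfies $d\omega(A,\D_x)=0$ for all $\omega$ as above. If a covector $\ell$ annihilates $\E_x$, then $A=\sum\ell(X_j)X_j$ satisfies these equations, so $\sum\ell(X_j)^2=\ell(A)=0$. Hence $\E_x=\D_x$, and condition 2 holds. This covers:
\begin{itemize}
\item all contact structures, in particular the Heisenberg groups $\mathbf H_d$ and their quotients;
\item all Carnot groups whose first stratum has no non-zero central element;
\item all structures with $m=2$ and $N\geq3$ (take $x$ near which the $\D^j$ have constant rank), for instance $X_1=\partial_1$, $X_2=\partial_2+x_1\partial_3+\ldots+x_1^{N-2}\partial_N$ on $\R^N$.
\end{itemize}
\end{example}

\begin{theorem}\label{t:sharp}
Under Assumption \ref{a:main}, for any integers $1\leq k\leq n-1$ there is a smooth volume on $M$ for which
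$$
\lambda_{n-1}<\lambda_n=\ldots=\lambda_{n+k-1}<\lambda_{n+k}
$$
and some eigenfunction with eigenvalue $\lambda_n$ has exactly $k$ positive and $n-1$ negative nodal domains.
\end{theorem}

Thus \eqref{e:main} is attained for every $n\geq 2$ and every multiplicity up to $n-1$, and $k=n-1$ gives $2n-2$ nodal domains. For example, on a compact quotient of $\mathbf H_1$ with its usual analytic vector fields and a suitable smooth volume, a third eigenfunction has four nodal domains. So in \cite[Theorem 1]{EL} the dimension $2$ cannot be raised, and even the analyticity of $\mu$ alone cannot be dropped. The failure also occurs for the intrinsic sub-Laplacian, which is defined by the Popp volume \cite[Chapter 10]{Mont}.

\begin{corollary}\label{c:popp}
Let $\Omega=M$ be compact and equiregular. Courant's bound $\nu\leq n$ holds for every smooth volume if and only if $\D=TM$. If $\D\neq TM$, then for any $1\leq k\leq n-1$ the conclusion of Theorem \ref{t:sharp} also holds for some conformal multiple of the metric, equipped with its own Popp volume.
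\end{corollary}

\subsection{Compactly supported solutions}
Theorem \ref{t:sharp} rests on a strong failure of unique continuation.

\begin{theorem}\label{t:bump}
Suppose that Assumption \ref{a:main} holds. Let $\mu$ be any smooth volume and let $l_1,\ldots,l_k\geq1$ be integers. There exist pairwise disjoint open sets $U_1,\ldots,U_k\subset\Omega$ and real functions $u_j,V_j\in C_c^\infty(U_j)$ such that
$$
(1-\Delta)u_j=V_ju_j,\qquad V_j=0\text{ on }\{u_j=0\},\qquad \nu_+(u_j)=1,\qquad \nu_-(u_j)=l_j.
$$
\end{theorem}

The closest earlier result is due to Bahouri \cite{Bah}. She proved that certain sums of squares, including examples with two vector fields in $\R^3$, lose local unique continuation after a smooth zeroth-order perturbation. A local example is not enough here: we need real coefficients, compact supports and an exact nodal count.

\subsection{Open questions}
Outside the compact equiregular case, we do not characterize the structures for which Courant's bound holds for all volumes. Section \ref{s:example} shows that non-ellipticity on an open set does not suffice to break it. Also, our volume depends on $n$, and we do not know whether a single sub-Laplacian can violate Courant's bound infinitely often.

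\subsection{Organization of the paper and new contributions}
Section \ref{s:upper} contains the proof of Theorem \ref{t:upper}. The bound $2n-2$ was obtained by Alessandrini \cite{Ale} for elliptic operators with H\"older coefficients and by Dr\'abek and Robinson \cite{DR} for the $p$-Laplacian, and our short argument adapts their idea. The main contributions are Theorems \ref{t:sharp} and \ref{t:bump}.

In Section \ref{s:sharp} we deduce Theorem \ref{t:sharp} from Theorem \ref{t:bump}, through a change of volume which moves a given solution as low in the spectrum as its nodal count allows. In Section \ref{s:tools} we construct the supports of the solutions, and in Section \ref{s:bump} the solutions themselves. There we use complex-phase wave packets, as in the non-solvability and non-uniqueness constructions of H\"ormander \cite{Hor63} and Alinhac \cite{Ali}, and weighted estimates in the manner of Agmon \cite{Agm}. The difficulty with real solutions is that $\Delta u/u$ must be smooth across a nodal set which may be very singular. We handle it by moving the error of an approximate solution away from its zeros.

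\section{Proof of Theorem \ref{t:upper}}\label{s:upper}

From now on $M$ is compact. This is no restriction. If $M=\R^N$, we place a neighborhood of $\overline\Omega$ in a torus, cut off the $X_i$ far from $\overline\Omega$, and restore the bracket condition by adding fields which vanish near $\overline\Omega$. We fix an auxiliary Riemannian metric and a finite atlas, and write
$$
P=1-\Delta,\qquad q(v)=\int_M(|\nabla v|^2+v^2)\,d\mu.
$$
Besides the Chow--Rashevsky theorem \cite[Chapter 2]{Mont}, we use the following known results.
\begin{itemize}
\item \emph{Subellipticity} (\cite{Hor67}, \cite{RS}, \cite[Section 22.2]{Hor3}). The sum of $P$ and a smooth potential is hypoelliptic. There is $s_0>0$ such that, for all $s\geq0$,
\begin{equation}\label{e:sub}
\|v\|_{H^{s_0}}^2\leq Cq(v),\qquad \|v\|_{H^{s+s_0}}+\|\nabla v\|_{H^{s+s_0}}\leq C_s(\|Pv\|_{H^s}+\|v\|_{H^s}).
\end{equation}
\item \emph{Strong maximum principle} \cite{Bony}. If $v\geq0$ is smooth on a connected open set, satisfies $\Delta v\leq Cv$ and vanishes at a point, then $v\equiv0$.
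\item \emph{Restriction} \cite[Theorem 2.2]{FH}. If $u$ is continuous in $\Omega$ and lies in the form domain of $\Delta_\Omega$, then its restriction to a nodal domain $D$ lies in the form domain of $\Delta_D$.
\end{itemize}

Let $u\in E_\lambda$ and set $u_D=u\mathbf 1_D$. Testing the equation against $u_D$ gives $\|\nabla u_D\|^2=\lambda\|u_D\|^2$, and the same identity holds for finite linear combinations of the $u_D$. By the spectral theorem,
\begin{equation}\label{e:minmax}
\text{such a combination lies in $E_\lambda$ if it is orthogonal to $E_{\lambda'}$ for all $\lambda'<\lambda$.}
\end{equation}

\begin{lemma}\label{l:onesign}
Suppose that $u\in E_\lambda$ has a zero in $\Omega$. If a finite sum $f=\sum a_Du_D$ lies in $E_\lambda$ and involves only nodal domains of one sign, then $f=0$.
\end{lemma}
\begin{proof}
Assume $a_D\neq0$, and let $x\in\partial D\cap\Omega$. If $du(x)\neq0$, then near $x$ the zero set of $u$ is a hypersurface across which $u$ changes sign. We have $f=a_Du$ on one side and $f=0$ on the other, which is impossible since $f$ is smooth. Hence $u$ and all the $X_iu$ vanish on $\partial D\cap\Omega$.

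If $g\in C^\infty(\Omega)$ vanishes on $\partial D\cap\Omega$, then $g\mathbf 1_D$ is locally Lipschitz, with differential $\mathbf 1_D\,dg$ almost everywhere. Applying this to $u$ and to the $X_iu$, we get $-\Delta u_D=\lambda u_D$ in $\Omega$ in the sense of distributions. So $|u_D|=\pm u_D$ is smooth, satisfies $\Delta|u_D|\leq0$ and has a zero. By the strong maximum principle $u_D\equiv0$, a contradiction.
\end{proof}

Now suppose that $u\in E_{\lambda_n}$ has $n\geq2$ nodal domains of the same sign. Since $\Omega$ is connected, $u$ has a zero. Some non-zero combination of the corresponding $n$ functions $u_D$ is orthogonal to the first $n-1$ eigenfunctions. It lies in $E_{\lambda_n}$ by \eqref{e:minmax}, contradicting Lemma \ref{l:onesign}. This proves Theorem \ref{t:upper}.

We record a consequence for later use.

\begin{lemma}\label{l:count}
Suppose that $u\in E_\lambda$ changes sign and that at most $\nu(u)$ eigenvalues are $\leq\lambda$. Then exactly $\nu(u)$ eigenvalues are $\leq\lambda$, and $\mult(\lambda)\leq\nu_+(u)$.
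\end{lemma}
\begin{proof}
Let $l$ be the number of eigenvalues $<\lambda$. By \eqref{e:minmax}, the space $E_\lambda\cap\Span(u_D)$ has dimension at least $\nu(u)-l\geq\mult(\lambda)$. Hence it equals $E_\lambda$, and $\nu(u)=l+\mult(\lambda)$. By Lemma \ref{l:onesign}, its elements are determined by their coefficients on the positive domains.
\end{proof}

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

In this section we take Theorem \ref{t:bump} for granted. We apply it to any volume $\mu$, with $l_1=n-k$ and $l_2=\ldots=l_k=1$, and set $u=\sum u_j$, $V=\sum V_j$. Then
$$
Pu=Vu,\qquad V=0\text{ on }\{u=0\},\qquad \nu_+(u)=k,\qquad\nu_-(u)=n-1.
$$

\subsection{Removing the superfluous eigenvalues}
The set $\{V\geq1/2\}$ is a compact subset of $\{u\neq0\}$. Its part in a nodal domain $D$ lies in a compact connected subset of $D$. Choose $\delta>0$ such that $|u|>\delta$ on these finitely many connected sets. Every component of $\{|u|>\delta\}$ contains a local maximum of $|u|$, where the equation forces $V\geq1$. Therefore each $D^\delta=D\cap\{|u|>\delta\}$ is connected. Moreover $V<1/2$ on $\{|u|\leq\delta\}$.

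Fix a smooth even function $\beta:\R\to[0,1]$ which vanishes exactly on $[-1,1]$ and equals $1$ outside $[-2,2]$. For $t>0$ let
$$
\sigma_t(s)=1+t\beta(s/\delta),\qquad F_t(s)=\int_0^s\frac{ds'}{\sigma_t(s')}.
$$
The function $s/F_t(s)$ is smooth and positive. It equals $1$ for $|s|\leq\delta$ and is at most $|s|/\delta$ elsewhere. Consider
$$
Q_t(v)=\int_M\Big(\sigma_t(u)|\nabla v|^2+(1-V)\frac{u}{F_t(u)}\,v^2\Big)d\mu.
$$
With $\mu_t=\sigma_t(u)\mu$, this is the quadratic form in $L^2(\mu_t)$ of an operator $H_t$ equal to $-\Delta_{\mu_t}$ plus a smooth potential. Since $\sigma_t(u)\nabla (F_t(u_j))=\nabla u_j$ and $Pu_j=Vu_j$, we have
\begin{equation}\label{e:kernel}
H_t(F_t(u_j))=0,\qquad j=1,\ldots,k.
\end{equation}

\begin{lemma}\label{l:index}
For large $t$, the operator $H_t$ has at most $\nu(u)$ non-positive eigenvalues on $M$, and hence also on $\Omega$ with Dirichlet conditions.
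\end{lemma}
\begin{proof}
It suffices to show that $Q_t$ is positive definite on the subspace where $\int_{D^\delta}v\,d\mu=0$ for all $D$. Otherwise, along a sequence $t\to\infty$, there are such functions $v_t$ with $\|v_t\|_{L^2(\mu)}=1$ and $Q_t(v_t)\leq0$. The coefficient of $v^2$ in $Q_t$ is bounded uniformly in $t$, so $\int\sigma_t(u)|\nabla v_t|^2d\mu\leq C$. By \eqref{e:sub}, a subsequence converges in $L^2$ to some $v$, and $\nabla v=0$ in $\{|u|>\delta\}$. By the bracket condition, $v$ is constant on each $D^\delta$, hence zero there. It follows that
$$
\liminf Q_t(v_t)\geq\int_{\{|u|\leq\delta\}}(1-V)v^2d\mu\geq\frac12,
$$
a contradiction.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:sharp}}
Fix such a $t$, and let $-\lambda$ be the lowest eigenvalue of $H_t$ on $M$. Since $Q_t(|v|)=Q_t(v)$, it has a non-negative eigenfunction $h$. This function is smooth, and it is positive by the strong maximum principle. Set $\mu'=h^2\mu_t$. Division by $h$ is unitary from $L^2(\Omega,\mu_t)$ to $L^2(\Omega,\mu')$, preserves $C_c^\infty(\Omega)$, and transforms $H_t+\lambda$ into $-\Delta_{\mu'}$.

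For the volume $\mu'$, the $k$ functions $F_t(u_j)/h\in C_c^\infty(\Omega)$ are therefore independent eigenfunctions with eigenvalue $\lambda$, by \eqref{e:kernel}. Their sum $F_t(u)/h$ has the same sign as $u$ at every point; in particular $\lambda>0$. By Lemmas \ref{l:index} and \ref{l:count}, exactly $n-1+k$ eigenvalues are $\leq\lambda$, and $\mult(\lambda)=k$. This proves Theorem \ref{t:sharp}.

\subsection{Proof of Corollary \ref{c:popp}}
If $\D=TM$, the operator is elliptic and Courant's theorem is classical. Otherwise Theorem \ref{t:sharp} applies, and only the last assertion remains to be proved.

Write $\mu'=g^2\mathcal P$, where $\mathcal P$ is the Popp volume and $g>0$. Multiplication by $g$ transforms $-\Delta_{\mu'}-\lambda$ into an operator $H=-\Delta_{\mathcal P}+V'$ with $V'$ smooth and $Hg=-\lambda g$. Let $\Q=\sum_j j\dim(\D^j/\D^{j-1})\geq4$, and consider the equation
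$$
Hf+f^{(\Q+2)/(\Q-2)}=0.
$$
For small $\e$, the functions $\e g$ and $g/\e$ are a subsolution and a supersolution. Monotone iteration with the positivity-preserving operator $(C-\Delta_{\mathcal P})^{-1}$, for large $C$, gives a solution $f$ between them. It is smooth by repeated use of \eqref{e:sub}, because composition with a smooth function preserves $H^s\cap L^\infty$.

Put $\widehat X_i=f^{-2/(\Q-2)}X_i$. This multiplies the natural norm on $\D^j/\D^{j-1}$ by $f^{2j/(\Q-2)}$, so the new Popp volume is $\widehat{\mathcal P}=f^{2\Q/(\Q-2)}\mathcal P$. Integration by parts gives
$$
\int_M fv\,H(fv)\,d\mathcal P=\int_M\Big(\sum_i(\widehat X_iv)^2-v^2\Big)d\widehat{\mathcal P}.
$$
The form on the right thus has index $n-1$ and nullity $k$, and its kernel is $f^{-1}\ker H$. So $1$ is the required eigenvalue, and the nodal domains are unchanged. \qed

\section{Sub-Riemannian tools}\label{s:tools}

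A covector $\ell\in T_x^*M$ is called \emph{twisted} if $\ell(Z(x))\neq0$ for some $Z\in\E$. We will see in Section \ref{s:bump} that a solution can vanish on one side of a hypersurface with twisted conormal. Here we construct disjoint regions bounded by such hypersurfaces.

\subsection{Admissible sets}
An \emph{$\E$-path} is a finite concatenation of integral arcs of elements of $\E$.

\begin{definition}
An open set $U\subsetneq M$ is admissible if there is a non-empty open set $A\Subset U$ such that every point of $\overline A$ can be reached from $A$ by an $\E$-path in $U$.
\end{definition}

\begin{proposition}\label{p:adm}
Under Assumption \ref{a:main}, $\Omega$ contains arbitrarily many pairwise disjoint admissible sets.
\end{proposition}
\begin{proof}
Under condition 2, every small ball on which $\E$ is bracket-generating is admissible, by the Chow--Rashevsky theorem.

Assume condition 1. Then $\D^2_x\neq\D_x$ at every $x$, so some antisymmetric matrix $\Lambda^\omega(x)$ is non-zero. The matrix $(d\omega(Z_i^\omega,X_j))=-(\Lambda^\omega)^2$ then has rank at least $2$ at $x$. By compactness there are $Z_1,\ldots,Z_p\in\E$ whose span $F_x$ has dimension at least $2$ at every $x$. For $s\in\R^p$ write $s\cdot x=\exp(\sum s_iZ_i)(x)$.

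Call \emph{sheet} a smooth map $S$ from a closed ball $B\subset\R^{N-2}$ to $M$ such that the range of $d_zS$ and $F_{S(z)}$ together span $T_{S(z)}M$, for all $z\in B$. Call \emph{transversal} a finite union $K=\bigcup S_a(B_a)$ of images of sheets such that also $K=\bigcup S_a(\mathring B_a)$. The maps $(s,z)\mapsto s\cdot S_a(z)$ are submersions at $s=0$. Hence, if $U\neq M$ is an open neighborhood of a non-empty transversal $K$, the points reached from $K$ by $\E$-paths in $U$ form a neighborhood of $K$, and $U$ is admissible. Transversals are compact and stable under finite unions. So it suffices, given a possibly empty transversal $K$, to find a non-empty one disjoint from $K$.

\emph{Step 1: most short arcs avoid $K$.} If $\e>0$ is small, then for every $y\in M$ the maps $(s,z)\mapsto(s\cdot y,S_a(z))$, with $|s|<\e$ and $z\in\mathring B_a$, are transverse to the diagonal of $M\times M$. The preimage of the diagonal has dimension $p-2$, so the cone over its projection to $\R^p$ has measure zero. Thus, for every $y$ and almost every $|s|<\e$,
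\begin{equation}\label{e:avoid}
(ts)\cdot y\notin K\qquad\text{for }0<t\leq1.
\end{equation}

\emph{Step 2: a finite family of disks.} For $x\notin K$, choose $i,j$ maximizing $|Z_i\wedge Z_j|(x)$; this maximum has a positive lower bound on $M$. Take a small closed $(N-2)$-disk $\Sigma_x$ centered at $x$ and orthogonal there to $Z_i$ and $Z_j$. The inverse function theorem gives an open neighborhood $W_x$ of $x$ and a smooth map $\zeta_x:W_x\to\R^p$ with $\zeta_x(x)=0$ and $\zeta_x(y)\cdot y\in\mathring\Sigma_x$. After shrinking $\Sigma_x$ and $W_x$, the following hold with $C_0$ independent of $x$ and $\e$:
\begin{itemize}
\item $\Sigma_x$ and the arcs $(t\zeta_x(y))\cdot y$, for $0\leq t\leq1$ and $y\in W_x$, avoid $K$;
\item $|\zeta_x|<\e$ and $|d\zeta_x|\leq C_0$;
\item for $z$ in a slight enlargement of $\Sigma_x$, the map $(v,s)\mapsto v+\sum s_iZ_i(z)$ from $T_z\Sigma_x\times\R^p$ to $T_zM$ has a right inverse of norm at most $C_0$.
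\end{itemize}
By \eqref{e:avoid}, the open sets $\{y: s\cdot y\in W_x\text{ for some }|s|<\e\}$ cover $M$. Extract a finite subcover, indexed by $x\in I$. The disks $\Sigma_x$, $x\in I$, are sheets. It remains to cover their boundaries.

\emph{Step 3: covering the boundaries.} Let $x\in I$ and $y\in\partial\Sigma_x$. Choose $x'\in I$ and $|s|<\e$ such that $s\cdot y\in W_{x'}$ and \eqref{e:avoid} holds. Since $y\notin K$, both properties persist on a small closed ball $B$ centered at $y$ in the enlarged disk and disjoint from $K$. Take smooth $\chi_1,\chi_2:B\to[0,1]$, equal to $0$ near $y$ and to $1$ near $\partial B$, with $\chi_1=1$ near $\supp\chi_2$. Define
$$
S(z)=\big(\chi_2(z)\,\zeta_{x'}(s\cdot z)\big)\cdot\big((\chi_1(z)s)\cdot z\big).
$$
This map avoids $K$, is the identity near $y$, and sends $\partial B$ into $\mathring\Sigma_{x'}$.

We check that it is a sheet. Near any point, either $\chi_2\equiv0$ or $\chi_1\equiv1$. So the terms of $d_zS$ containing $d\chi_1$ or $d\chi_2$ are multiples of the velocity of an arc at its endpoint $S(z)$, and lie in $F_{S(z)}$. The term containing $d\zeta_{x'}$ lies in $F_{S(z)}$ up to $O(\e)$. Hence in coordinates $d_zS(v)=v+O(\e)|v|$ modulo $F_{S(z)}$, with a constant independent of the cut-offs. Also $Z_i(S(z))=Z_i(z)+O(\e)$. By the third property in Step 2, $S$ is a sheet if $\e$ was chosen small enough.

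The images of the interiors of finitely many such sheets cover $\bigcup_{x\in I}\partial\Sigma_x$. Together with the disks, these sheets form a transversal disjoint from $K$.
\end{proof}

\subsection{Defining functions}

\begin{lemma}\label{l:def}
Let $U$ be admissible. There are finitely many $\phi_\iota\in C^\infty(M)$ such that $\rho=\max_\iota\phi_\iota$ is positive somewhere, $\{\rho\geq0\}\subset U$, and
\begin{equation}\label{e:twisted}
d\phi_\iota(x)\text{ is twisted whenever }\phi_\iota(x)=\rho(x)=0.
\end{equation}
\end{lemma}
\begin{proof}
Say that $x$ is bad for $\phi$ if $\phi(x)=0$ and $d\phi(x)$ is not twisted. We need all bad points of all the $\phi_\iota$ to lie in $\{\rho>0\}$.

Consider a short non-constant integral arc in $U$ of some $Z\in\E$, starting in an open set $A'$. After rescaling $Z$, choose a flow box in $U$ with coordinates $(x_1,x')$ in which $Z=\partial_1$ and the arc is $[0,1]\times\{0\}$. Let $g(x_1)$ be positive on $[0,1]$ and negative near both ends of the box, with $0$ as its only critical point. Put $\phi=g(x_1)-L|x'|^2$. For large $L$, the set $\{\phi\geq0\}$ is compact in the box, and we modify $\phi$ away from this set to make it smooth and negative on the rest of $M$. Bad points satisfy $x_1=0$ and $|x'|^2=g(0)/L$, so they lie in $A'$ for large $L$. The endpoint of the arc lies in $\{\phi>0\}$, which can serve as $A'$ for a subsequent arc.

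Let $A$ be as in the definition of admissibility, and let $x\in\overline A$. Iterating along an $\E$-path from $A$ to $x$, we obtain finitely many functions such that the union of $A$ and their positivity sets contains $x$ and all their bad points. Finitely many such unions cover $\overline A$. To the resulting functions we add a smooth $\phi_0$ which is positive on $A$ and negative outside $\overline A$. Its bad points lie in $\overline A$, so they are covered too.
\end{proof}

\section{Proof of Theorem \ref{t:bump}}\label{s:bump}

By Proposition \ref{p:adm}, it suffices to construct one pair $(u,V)$ in a given admissible set $U$, with a given number $l\geq1$ of negative domains. We first build an approximate solution, then correct it, and finally fix the nodal count.

Take $\phi_\iota$ and $\rho$ from Lemma \ref{l:def}, and let $O\Subset U$ be a component of $\{\rho>0\}$. On $O$ define the smooth functions
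$$
w=c\sum_\iota e^{-1/\phi_\iota}\mathbf 1_{\{\phi_\iota>0\}},\qquad\Phi=-\log w,
$$
with $c>0$ so small that $\Phi\geq1$. Then $\Phi=1/\rho+O(1)$, so $\Phi$ is proper on $O$. For $|\alpha|\geq1$,
\begin{equation}\label{e:weight}
|\partial^\alpha w|\leq C_\alpha\Phi^{2|\alpha|}w,\qquad|\partial^\alpha\Phi|\leq C_\alpha\Phi^{2|\alpha|}.
\end{equation}
We claim that
\begin{equation}\label{e:conn}
\{\Phi<J\}\text{ is connected for large }J.
\end{equation}
Indeed, $\Delta e^{-1/\phi_\iota}=e^{-1/\phi_\iota}\phi_\iota^{-4}(|\nabla\phi_\iota|^2+O(\phi_\iota))$ is positive where $\phi_\iota>0$ and $\rho$ is small, by \eqref{e:twisted}. So all local maxima of $w$ lie in a fixed compact connected subset of $O$. Each component of $\{\Phi<J\}$ contains such a maximum, and \eqref{e:conn} follows.

Let $\Tc$ be the space of real $f\in C^\infty(O)$ each of whose derivatives is bounded by a constant times a power of $\Phi$. Let $\Sc$ be the space of those $f$ for which all the seminorms $\sup\Phi^k|\partial^\alpha f|$ are finite. We give $w\Sc$ the seminorms of $f/w$. Since $\rho$ is Lipschitz and vanishes on $\partial O$, elements of $\Sc$ extend by zero to smooth functions on $M$. Note that $w\Tc\subset\Sc$.

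\subsection{Wave packets}

\begin{lemma}\label{l:packet}
For every $y\in O$ with $\e=\rho(y)$ small enough, there is a real $v_y\in C_c^\infty(O)$, supported in $\{\e/2\leq\rho\leq2\e\}$, such that
$$
v_y(y)=e^{-1/\e},\qquad|\partial^\alpha v_y|\leq C_\alpha\e^{-3|\alpha|}w,\qquad|\partial^\alpha Pv_y|\leq C_{\alpha,k}\,\e^kw
$$
for all $\alpha$ and $k$, with constants independent of $y$.
\end{lemma}
\begin{proof}
By compactness and \eqref{e:twisted}, we may assume that $\rho(y)=\phi(y)$ for a fixed $\phi=\phi_\iota$, and that $y$ lies in a small coordinate neighborhood of a point $y_0$ where $\phi=0$ and $d\phi$ is twisted. Put $\ell=d\phi(y)$ and $a=(\ell(X_j))_j\in\R^m$. There is a form $\omega$ as in \eqref{e:levi} such that $\Lambda a\neq0$ for all $y$ near $y_0$, where $\Lambda=\Lambda^\omega(y)$.

\emph{Step 1: rescaling.} Write $x=y+\e z$ with $\e=\phi(y)$, and set
$$
Y_j=X_j(y+\e z)\cdot\partial_z,\qquad m_j(z)=\frac{\langle\omega(y),X_j(y+\e z)\rangle}{\e},\qquad\vartheta(z)=1-\frac{\e}{\phi(y+\e z)}.
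$$
Since $\langle\omega(y),X_j(y)\rangle=0$, Taylor's formula shows that these objects are smooth in $(y,z)$ on a full neighborhood of $(y_0,0)$, including where $\e=0$. All choices below are smooth in $y$ near $y_0$, which gives the uniformity of the constants. We have $m_j(0)=0$, $\vartheta(0)=0$ and $d\vartheta(0)=\ell$.

We take $v_y$ to be the real part of
\begin{equation}\label{e:ansatz}
\exp\Big(\frac{is\langle\omega(y),z\rangle}{\e^2}+\frac{\psi(z)-1}{\e}\Big)\,g(z),
\end{equation}
where $s\in\R$ and the complex functions $\psi,g$ depend on $y$. Conjugation by the exponential turns $\e^2X_j$ into $\e Y_j+c_j$, with $c_j=Y_j\psi+ism_j$. It therefore turns $-\e^4P$ into
\begin{equation}\label{e:conj}
\sum_jc_j^2+\e L_1+\e^2L_2,\qquad L_1=\sum_j\big(2c_jY_j+(Y_jc_j)\big),
\end{equation}
where $L_2$ is a differential operator in $z$ with coefficients smooth in $(y,z)$.

\emph{Step 2: the phase to second order.} We want $\sum c_j^2$ to vanish to infinite order at $z=0$, with
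$$
\psi(z)=\langle\ell+i\xi,z\rangle+\tfrac12\langle(R+iS)z,z\rangle+O(|z|^3),\qquad R=\vartheta''(0)-4\,\mathrm{Id},
$$
where $\xi$ is real and $S$ is real symmetric. This choice of $R$ ensures that, for small $|z|$,
\begin{equation}\label{e:gauss}
\Re\psi\leq\vartheta-|z|^2.
\end{equation}
Set
$$
b=\frac{|a|}{|\Lambda a|}\Lambda a,\qquad A=\sum_ja_jX_j(y),\qquad B=\sum_jb_jX_j(y),\qquad\xi=\frac{|a|}{|\Lambda a|}\,d\omega(A,\cdot).
$$
Then $\xi(X_j)=b_j$, $|b|=|a|$ and $a\cdot b=0$. Hence $c_j(0)=a_j+ib_j$ and $\sum c_j(0)^2=0$. The vectors $A$ and $B$ are independent, since $\ell(A)=\xi(B)=|a|^2$ and $\ell(B)=\xi(A)=0$.

The differential of $\sum c_j^2$ vanishes at $0$ if and only if
$$
iS(A+iB)=\gamma_s,\qquad\text{where }\ \gamma_s=\gamma_0-is\sum_jc_j(0)\langle\omega(y),DX_j(y)\,\cdot\,\rangle
$$
and the complex covector $\gamma_0$ depends on neither $s$ nor $S$. This says that $SA=\Im\gamma_s$ and $SB=-\Re\gamma_s$. A real symmetric solution $S$ exists exactly when $\Re\langle\gamma_s,A-iB\rangle=0$. This is an affine equation in $s$, and the coefficient of $s$ is
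$$
\sum_{j,k}(b_ja_k-a_jb_k)\langle\omega,DX_j\,X_k\rangle=\sum_{j,k}b_ja_k\,\omega([X_k,X_j])=-b\cdot\Lambda a=-|a|\,|\Lambda a|\neq0.
$$
So $s$ and $S$ can be chosen, smoothly in $y$.

\emph{Step 3: higher orders.} The non-zero constant vector field $(A+iB)\cdot\partial_z$ maps the homogeneous polynomials of degree $d+1$ onto those of degree $d$, with a right inverse smooth in $y$. For $d\geq2$, the part of degree $d$ of $\sum c_j^2$ is $2(A+iB)\cdot\partial_z\psi_{d+1}$ plus terms involving only lower Taylor terms of $\psi$. We solve for the $\psi_{d+1}$ successively. Borel's lemma with parameters then gives a smooth $\psi$ for which $\sum c_j^2$ is flat at $z=0$.

In the same way we find $g_0,g_1,\ldots$, with $g_0(0)=1$ and $g_k(0)=0$ for $k\geq1$, such that $L_1g_0$ and $L_1g_k+L_2g_{k-1}$ are flat at $z=0$. Let $g$ be an asymptotic sum of $\sum\e^kg_k$ with $g(0)=1$, multiplied by a fixed cut-off equal to $1$ near $0$. We take its support so small that \eqref{e:gauss} and $\e/2\leq\phi\leq\rho\leq2\e$ hold there.

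The result of applying \eqref{e:conj} to $g$ is $O(|z|^k+\e^k)$ for every $k$, and so are its $z$-derivatives. By \eqref{e:gauss}, the exponential in \eqref{e:ansatz} has modulus at most $e^{-1/\phi(x)}e^{-|z|^2/\e}\leq Cw(x)e^{-|z|^2/\e}$. Each $x$-derivative costs at most $C\e^{-3}$, and $|z|^ke^{-|z|^2/\e}\leq C_k\e^{k/2}$. Since $P$ is real, the lemma follows.
\end{proof}

\begin{lemma}\label{l:approx}
There is $u_0\in w\Tc$ such that $Pu_0\in w\Sc$ and $\int_O|u_0/w|^{-1/2}d\mu<\infty$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:packet} and \eqref{e:weight}, there is $c\in(0,1)$ such that $v_y\geq cw$ on the Riemannian ball of radius $c\rho(y)^3$ around $y$. For each large $j$, cover $O\cap\{2^{-j-1}\leq\rho\leq2^{-j}\}$ by at most $C2^{3Nj}$ such balls centered in this set. To the corresponding packets, add one function of $C_c^\infty(O)$ equal to $w$ on the rest of $O$. Enumerate this family as $(v_i)$, and put $u_0=\sum t_iv_i$ with $t_i\in[-1,1]$.

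At most $C\Phi^{3N}$ terms are non-zero near any point, so $u_0\in w\Tc$ and $Pu_0\in w\Sc$ for all choices of $(t_i)$. Now let the $t_i$ be independent and uniformly distributed. Given $x\in O$, integrate first in a variable $t_i$ for which $v_i(x)\geq cw(x)$. This shows that $|u_0(x)/w(x)|^{-1/2}$ has expectation at most $2c^{-1/2}$. By Fubini's theorem the integral is almost surely finite.
\end{proof}

\subsection{Moving the error away from the zeros}
By \eqref{e:sub} and the Sobolev and H\"older inequalities, there is $p\in(1,\infty)$ such that $\int|F|v^2d\mu\leq C\|F\|_{L^p}\,q(v)$ for all $F$ and $v$. For $\eta>0$ put
$$
w_\eta=\eta\,\Phi^{-8p}w,\qquad\mathcal B=\{x\in O:|u_0|\leq2w_\eta\}.
$$
On $\mathcal B$ we have $|\nabla\Phi|^{2p}\leq C\Phi^{4p}\leq C(2\eta)^{1/2}|u_0/w|^{-1/2}$. By Lemma \ref{l:approx}, we can fix $\eta$ so small that
\begin{equation}\label{e:hardy}
\int_{\mathcal B}4|\nabla\Phi|^2v^2d\mu\leq\tfrac12q(v)
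\end{equation}
for all $v$ in the form domain. Let $\theta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. With $\beta$ as in Section \ref{s:sharp} and $J\geq1$, set
$$
W_J=4|\nabla\Phi|^2\,\beta(u_0/w_\eta)\,\theta(\Phi-J-3).
$$
These non-negative functions belong to $\Tc$, with bounds independent of $J$. Moreover,
\begin{equation}\label{e:suppW}
\Phi\geq J+3\quad\text{and}\quad|u_0|\geq w_\eta\qquad\text{on the support of $W_J$ in $O$.}
\end{equation}

\begin{lemma}\label{l:agmon}
For each $f\in w\Sc$ supported in $\{\Phi\geq J\}$, there is a unique $r\in w\Sc$ such that $(P+W_J)r=f$. Each seminorm of $r$ is bounded by finitely many seminorms of $f$, uniformly in $J$.
\end{lemma}
\begin{proof}
Uniqueness follows by multiplying by $r$ and integrating. For existence, let $r_i$ be the variational solution in $\{\Phi<i\}$ with Dirichlet conditions. For $k\geq2$ put
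$$
\Phi_J=\max(\Phi,J+4),\qquad\Psi=\Phi_J+k\log(k+\Phi_J),\qquad v=e^\Psi r_i.
$$
Testing the equation against $e^{2\Psi}r_i$ gives
$$
q(v)+\int(W_J-|\nabla\Psi|^2)v^2d\mu=\int e^\Psi fv\,d\mu.
$$
We have $|\nabla\Psi|\leq2|\nabla\Phi|\mathbf 1_{\{\Phi\geq J+4\}}$, so $W_J-|\nabla\Psi|^2\geq-4|\nabla\Phi|^2\mathbf 1_{\mathcal B}$. By \eqref{e:hardy}, $q(v)^{1/2}\leq2\|e^\Psi f\|_{L^2}$. Now $e^\Psi\geq\Phi^k/w$ everywhere, and $e^\Psi\leq C_k\Phi^k/w$ on the support of $f$. Using \eqref{e:weight} and passing to a weak limit in $i$, we obtain a solution $r$ in $O$ such that, for all $k\geq 2$,
\begin{equation}\label{e:L2}
\big\|\Phi^{k-2}w^{-1}(|r|+|\nabla r|)\big\|_{L^2}\leq C_k\|\Phi^kw^{-1}f\|_{L^2}.
\end{equation}
It is smooth by hypoellipticity.

For $\chi\in C_c^\infty(\R)$ and $j\geq1$, let $\chi_j=\chi(\Phi-j)$. We claim that for all $s\in\{0,s_0,2s_0,\ldots\}$, all $\chi$ and all $k$,
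$$
\|\chi_jr\|_{H^s}+\|\nabla(\chi_jr)\|_{H^s}\leq Cj^{-k}e^{-j},
$$
where $C$ is controlled by finitely many seminorms of $f$, independently of $j$ and $J$. For $s=0$ this follows from \eqref{e:L2}. To pass from $s$ to $s+s_0$, apply \eqref{e:sub} to
$$
P(\chi_jr)=\chi_j(f-W_Jr)-2\nabla\chi_j\cdot\nabla r-(\Delta\chi_j)r.
$$
Each derivative of the coefficients on the right grows at most polynomially in $j$. So the $H^s$ norm of the right-hand side is controlled by the induction hypothesis, used with a larger cut-off and a larger $k$. The claim and the Sobolev embedding give the lemma.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:bump}}
Let $G=P^{-1}$ on $M$. Its kernel $G(x,y)=\int_0^\infty e^{-t}p_t(x,y)\,dt$ is non-negative, and it is smooth off the diagonal by hypoellipticity. Let $d$ be the sub-Riemannian distance and $B_r(x)$ its balls. By \cite{JS}, the heat kernel satisfies $p_t(x,y)\geq c/\mu(B_{\sqrt t}(x))$ for $d(x,y)^2\leq t\leq1$. Since $\mu(B_r(x))\leq Cr^N\leq Cr^3$ for $r\leq1$, we get
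\begin{equation}\label{e:green}
G(x,y)\geq c/d(x,y)\qquad\text{for }d(x,y)\leq1/2.
\end{equation}

\emph{Step 1: an exact solution with a source.} By Lemma \ref{l:agmon}, there is an open neighborhood $\mathcal N$ of $0$ in $w\Sc$, independent of $J$, such that
\begin{equation}\label{e:small}
(1+W_J)|r|\leq w_\eta/8
\end{equation}
whenever $f\in\mathcal N$ is supported in $\{\Phi\geq J\}$. The functions $f_J=\theta(\Phi-J)Pu_0$ tend to $0$ in $w\Sc$ as $J\to\infty$. Using \eqref{e:conn}, fix $J$ such that $f_J\in\mathcal N$ and $O'=\{\Phi<J+2\}$ is non-empty and connected. Then $f_0=Pu_0-f_J$ belongs to $C_c^\infty(O')$. Choose $\chi\in C_c^\infty(O)$ equal to $1$ on $\{\Phi\leq J+3\}$.

Given a finite signed measure $\tau$ with compact support in $O'$, put $e_\tau=G(\tau-f_0\mu)$. We call $\tau$ \emph{acceptable} if
$$
f:=f_J+[P,\chi]e_\tau\in\mathcal N\qquad\text{and}\qquad|\chi e_\tau|<w_\eta/8\ \text{ on }\{\Phi\geq J+3\}.
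$$
These are open conditions on $e_\tau$ and its derivatives on the compact set $\supp\chi\cap\{\Phi\geq J+3\}$, which is disjoint from $\overline{O'}$. They hold when $e_\tau=0$. Since $G$ is smooth off the diagonal, every sufficiently fine approximation of $f_0\mu$ by finitely many point masses is acceptable. For the same reason, an acceptable measure stays acceptable when we add a measure of small total variation with compact support in $O'$.

For acceptable $\tau$, let $r$ be given by Lemma \ref{l:agmon}, and set $u_\tau=u_0+\chi e_\tau-r$, extended by zero outside $O$. This function depends affinely on $\tau$. Outside $\supp\tau$ it is smooth and satisfies $Pu_\tau=W_Jr$. On the support of $W_J$ in $O$, \eqref{e:suppW} and \eqref{e:small} give $|u_\tau|\geq3w_\eta/4$. Define $V_\tau=W_Jr/u_\tau$ there, and $V_\tau=0$ elsewhere. On that support, $|u_\tau/w|\geq c\Phi^{-8p}$ and the derivatives of $u_\tau/w$ grow at most like powers of $\Phi$, while $W_Jr/w\in\Sc$. Hence $V_\tau\in\Sc$, and
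\begin{equation}\label{e:exact}
Pu_\tau=V_\tau u_\tau\ \text{ in }M\setminus\supp\tau,\qquad|V_\tau|\leq1/6,\qquad V_\tau=0\text{ on }\{u_\tau=0\}.
\end{equation}

\emph{Step 2: the choice of the source.} Start with an acceptable finite combination of point masses. Adding small masses if needed, we may assume that both signs occur. By the Chow--Rashevsky theorem there is a $d$-Lipschitz curve $\gamma_+:[0,1]\to O'$ which visits all the positive masses and avoids the negative ones. Its image $\Gamma_+$ has finite length and $N\geq3$, so $O'\setminus\Gamma_+$ is connected. This set therefore contains a $d$-Lipschitz curve $\gamma_-$, with image $\Gamma_-$, which visits all the negative masses.

Add to the measure a small positive multiple of $(\gamma_+)_*dt-(\gamma_-)_*dt$. The resulting $\tau$ is acceptable. By \eqref{e:green}, Fatou's lemma and the divergence of $\int dt/|t-t_0|$, the function $u_\tau$ tends to $\pm\infty$ at each point of $\Gamma_\pm$.

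Next choose $l-1$ disjoint closed coordinate balls in the non-empty open set $O'\cap\{0<u_\tau<\infty\}$, and add a small negative mass at each center $y_i$. The new measure, still denoted by $\tau$, is acceptable. The new $u_\tau$ tends to $-\infty$ at each $y_i$, and it is still positive on the boundaries of the balls.

We regard $u_\tau$ as a continuous map from $M$ to $[-\infty,\infty]$. Each of its nodal domains meets $\supp\tau$. Otherwise $|u_\tau|$ would have a finite positive local maximum, where \eqref{e:exact} would force $V_\tau\geq1$. Hence there is exactly one positive domain, the one containing $\Gamma_+$. Each negative domain contains $\Gamma_-$ or one of the $y_i$, and these $l$ sets are separated from each other by the boundaries of the balls. So there are exactly $l$ negative domains.

\emph{Step 3: truncation.} Let $\Theta$ be smooth, odd and non-decreasing, equal to the identity on $[-1,1]$ and constant on $[2,\infty]$. The function $u=\Theta(u_\tau)$ is locally constant near $\supp\tau$, hence smooth on $M$, and it has the same nodal domains as $u_\tau$. Set $V=Pu/u$ on $\{u\neq0\}$ and $V=V_\tau$ on $\{|u_\tau|<1\}$. These two open sets cover $M$, and the definitions agree on their intersection by \eqref{e:exact}. Thus $u$ and $V$ are smooth and supported in $\overline O\subset U$, with $Pu=Vu$ and $V=0$ on $\{u=0\}$. This proves Theorem \ref{t:bump}, and with it Theorem \ref{t:sharp} and Corollary \ref{c:popp}. \qed

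\subsection{An example}\label{s:example}
We finally show that Assumption \ref{a:main} cannot be replaced by non-ellipticity on an open set.

If the first stratum of a Carnot group has a non-zero central element, the group splits off a factor $\R_s$, and its sub-Laplacian is $\Delta_0=\Delta'+\partial_s^2$. The symmetric and antisymmetric parts of $e^{ts}\Delta_0e^{-ts}=(\Delta_0+t^2)-2t\partial_s$ commute. Hence, for $t>0$ and smooth $v$ supported in a fixed compact set,
$$
\|e^{ts}\Delta_0v\|_{L^2}\geq2t\|\partial_s(e^{ts}v)\|_{L^2}\geq ct\|e^{ts}v\|_{L^2}.
$$
Letting $t\to\infty$, we see that $|\Delta_0v|\leq C|v|$ has no non-zero solution in $C_c^\infty$. By Example \ref{ex} and Theorem \ref{t:bump}, every other Carnot group has such solutions.

Now take $\R^4=\mathbf H_1\times\R$ and add the fields $\chi\partial_1,\ldots,\chi\partial_4$, where the smooth function $\chi$ vanishes exactly on the closed Euclidean unit ball $K$. Let $\Omega$ be the concentric ball of radius $2$, with any smooth volume. No eigenfunction is supported in $K$, since its product with the square root of the density would satisfy $|\Delta_0v|\leq C|v|$.

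Suppose that $u\in E_{\lambda_n}$ has more than $n$ nodal domains. By \eqref{e:minmax}, there is a non-zero $f=\sum a_Du_D\in E_{\lambda_n}$ which vanishes on one of them. Near a point of $\Omega\setminus K$ where $u\neq0$, we have $f=cu$ for some constant $c$. By elliptic unique continuation in the connected set $\Omega\setminus K$, the function $f-cu$ is supported in $K$, so it is zero. Then $c=0$ and $f=0$, a contradiction. Courant's bound therefore holds for every smooth volume, although the operator is not elliptic at any point of $K$.

\end{document}
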